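\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LL}{\mathrm{L}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Set}[2]{\{#1\mid #2\}}
\newcommand{\seq}[2]{\langle #1\mid #2\rangle}

\title{Higher Kurepa trees as retracts, without morasses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kurepa trees, generalized Baire spaces, retracts, condensation}

\begin{document}

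\begin{abstract}
L\"ucke and Schlicht found a cardinal arithmetic obstruction to representing the branches of a $\kappa$-Kurepa tree as a continuous image of ${}^\kappa\kappa$. They also showed that, in the constructible universe, some $\kappa$-Kurepa tree yields a retract of ${}^\kappa\kappa$ whenever this obstruction is absent. We give short, self-contained proofs of both theorems. The original construction of the retract depends on an unpublished theorem of Donder about morasses. Ours uses first-order theories of levels of $\LL$ and needs only compactness and condensation. It also works if $\VV=\LL$ is weakened to the assumption that $\kappa^+$ is not inaccessible in $\LL$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa$ be an uncountable regular cardinal. The \emph{generalized Baire space} ${}^\kappa\kappa$ carries the topology generated by the sets $N_s=\Set{x\in{}^\kappa\kappa}{s\subseteq x}$ for $s\in{}^{<\kappa}\kappa$. A subset $X$ is a \emph{retract} of ${}^\kappa\kappa$ if some continuous map from ${}^\kappa\kappa$ to $X$ fixes $X$ pointwise. In the classical Baire space, all non-empty closed sets are retracts. At uncountable cardinals, they need not even be continuous images of the whole space \cite{LS15}, and Kurepa trees are a natural place to look for the dividing line.

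A \emph{subtree} of ${}^{<\kappa}\kappa$ is a subset $T$ closed under initial segments. We write $T(\alpha)=T\cap{}^\alpha\kappa$ for its levels and $[T]$ for the set of $x\in{}^\kappa\kappa$ whose proper initial segments all lie in $T$. The subtree is \emph{$\kappa$-Kurepa} if $|[T]|>\kappa$ and $|T(\alpha)|<\kappa$ for all $\alpha<\kappa$.

This paper simplifies the proofs of the main negative theorem of L\"ucke and Schlicht's study \cite{LS} of these trees and of the characterization in $\LL$ that shows it to be sharp. Both are proved in full, from textbook facts alone. The other results of \cite{LS}, such as those on forcing and on isolated branches, are not treated.

\subsection{Branch sets that are not continuous images}

The obstruction is provable in $\ZFC$.

\begin{theorem}[{\cite[Theorem 1.1]{LS}}]\label{thm:negative}
Let $\kappa$ be regular and uncountable, and suppose that some cardinal $\mu<\kappa$ satisfies $\mu^\omega\geq\kappa$. If $T\subseteq{}^{<\kappa}\kappa$ is a $\kappa$-Kurepa subtree with $|[T]|>\kappa^{<\kappa}$, then no continuous function maps ${}^\kappa\kappa$ onto $[T]$.
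\end{theorem}

In \cite{LS}, this is deduced from \cite[Theorem 7.1]{LS15}, which embeds a product $\prod_{n<\omega}\lambda_n$ into a level of $T$ while matching the $n$-th stage of the embedding with the level $\lambda_n$. The proof in Section \ref{sec:wide} is a shortened form of this perfect set argument. It iterates one splitting step, with no coordination between different nodes, and chooses the level at the end. The exceptional set discarded at its start is also used by Lambie-Hanson and Stejskalov\'a in \cite[Section 3]{LHS}.

\subsection{Branch sets that are retracts}

In $\LL$, there is no further obstruction.

\begin{theorem}[{\cite[Theorem 1.7]{LS}}]\label{thm:L}
If $\VV=\LL$ and $\kappa$ is regular and uncountable, then the following are equivalent:
\begin{enumerate}
\item There is no cardinal $\mu$ with $\cof(\mu)=\omega$ and $\kappa=\mu^+$.
\item For some $\kappa$-Kurepa subtree $T\subseteq{}^{<\kappa}\kappa$, the set $[T]$ is a retract of ${}^\kappa\kappa$.
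\item For some $\kappa$-Kurepa subtree $T\subseteq{}^{<\kappa}\kappa$, the set $[T]$ is a continuous image of ${}^\kappa\kappa$.
\end{enumerate}
\end{theorem}

The difficult implication is from (1) to (2), and this is where the larger simplification occurs. The proof in \cite{LS}, which is the only one we know of, starts with the Kurepa tree derived from the canonical morass of $\LL$, and therefore depends on fine structure. It quotes an unpublished theorem of Donder, based on a criterion of K\"onig \cite{Ko}, to see that this tree is locally coherent. It then shows that the tree is superthin, enlarges it to a ${<}\kappa$-closed pruned tree, and retracts onto the branches of that tree.

In Section \ref{sec:theories}, we define the final tree and its retraction directly. The nodes are sequences of first-order theories of levels of $\LL$. Morasses, fine structure and coherent trees play no role.

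The idea of building trees from collapsed elementary submodels is Solovay's (see \cite[Section 4]{JeTrees}). The constructions closest to ours are its variants by Po\'or and Shelah \cite[Section 4]{PS} and by Hayut and M\"uller \cite[Section 3]{HM}. In particular, \cite{HM} bounds the models at level $\xi$ by a stage of $\LL$ that collapses $\xi$, and controls branches of length $\kappa$ through the well-foundedness of their direct limits. We apply the well-foundedness argument at every ordinal of uncountable cofinality \emph{below} $\kappa$, where it combines with the collapsing bound to show that there are few branches. Using theories in place of models turns direct limits into unions. From \cite[Section 4]{LS}, we keep the ideas of continuing short branches with a constant value and of counting them according to their cofinality.

\subsection{Retracts outside the constructible universe}

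The construction relativizes with little extra work, as we show in Section \ref{sec:relative}.

\begin{theorem}\label{thm:relative}
Let $\kappa$ be an uncountable regular cardinal with $\lambda^\omega<\kappa$ for all $\lambda<\kappa$. If $\kappa^+$ is not inaccessible in $\LL$, then $[T]$ is a retract of ${}^\kappa\kappa$ for some $\kappa$-Kurepa subtree $T\subseteq{}^{<\kappa}\kappa$.
\end{theorem}

Lambie-Hanson and Stejskalov\'a \cite[Theorem B]{LHS} answered \cite[Question 6.2]{LS} by forcing, from an inaccessible cardinal, a model of $\GCH$ in which $\omega_2$-Kurepa subtrees of ${}^{<\omega_2}\omega_2$ exist and none of their branch sets is a continuous image of ${}^{\omega_2}\omega_2$. Since $\CH$ implies $\aleph_1^{\aleph_0}=\aleph_1$, Theorem \ref{thm:relative} shows that the inaccessible is needed.

\begin{corollary}
The following statement is equiconsistent over $\ZFC$ with the existence of an inaccessible cardinal: $\CH$ holds, $\omega_2$-Kurepa subtrees of ${}^{<\omega_2}\omega_2$ exist, and none of their branch sets is a continuous image of ${}^{\omega_2}\omega_2$. \qed
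\end{corollary}

\section{Wide levels}\label{sec:wide}

We show that a continuous surjection onto $[T]$ produces $\mu^\omega$ nodes on one level.

\begin{proof}[Proof of Theorem \ref{thm:negative}]
Suppose that $c:{}^\kappa\kappa\to[T]$ is a continuous surjection. Call $s\in{}^{<\kappa}\kappa$ \emph{large} if $|c[N_s]|>\kappa^{<\kappa}$. The empty sequence is large, and the set
\[
Y=\bigcup\Set{c[N_s]}{s\text{ is not large}}
\]
has size at most $\kappa^{<\kappa}$.

Given a large $s$, choose $x_i\in N_s$ for $i<\mu$ such that the points $c(x_i)$ are distinct and lie outside $Y$. By regularity, their restrictions to some $\delta(s)<\kappa$ are distinct. By continuity, $x_i$ has a proper initial segment $s*i\supseteq s$ such that $c(x)\restriction\delta(s)$ is constant for $x\in N_{s*i}$. Each $s*i$ is large, because $c(x_i)\notin Y$.

Set $s_\emptyset=\emptyset$ and $s_{\sigma^\frown\langle i\rangle}=s_\sigma*i$ for $\sigma\in{}^{<\omega}\mu$ and $i<\mu$. Since $|{}^{<\omega}\mu|<\kappa$, we have $\lambda=\sup_\sigma\delta(s_\sigma)<\kappa$. For $z\in{}^\omega\mu$, pick $y_z\in{}^\kappa\kappa$ extending $\bigcup_{n<\omega}s_{z\restriction n}$. If $z$ and $z'$ first differ at $n$, then $c(y_z)$ and $c(y_{z'})$ differ below $\delta(s_{z\restriction n})\leq\lambda$. Hence $|T(\lambda)|\geq\mu^\omega\geq\kappa$, a contradiction.
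\end{proof}

\section{Trees of theories}\label{sec:theories}

We begin with the combinatorial half of the construction. In the application, $S_\xi$ will be a set of sentences and $F_\xi$ a set of complete theories.

\begin{lemma}\label{lem:tree}
Let $\kappa$ be an uncountable regular cardinal with $\lambda^\omega<\kappa$ for all $\lambda<\kappa$. Let $\seq{S_\xi}{\xi<\kappa}$ be a $\subseteq$-increasing sequence with union $S$, and let each $F_\xi$ be a family of non-empty subsets of $S_\xi$. For $t\subseteq S$, set
\[
D(t)=\Set{\xi<\kappa}{t\cap S_\xi\in F_\xi}.
\]
Assume the following:
\begin{enumerate}
\item[(a)] $|F_\xi|<\kappa$ for all $\xi<\kappa$.
\item[(b)] Each $D(t)$ contains all its limit points $\delta<\kappa$ of uncountable cofinality.
\item[(c)] $D(t)$ is unbounded in $\kappa$ for more than $\kappa$ many $t\subseteq S$.
\end{enumerate}
Then $[T]$ is a retract of ${}^\kappa\kappa$ for some $\kappa$-Kurepa subtree $T\subseteq{}^{<\kappa}\kappa$.
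\end{lemma}

\begin{proof}
Fix a set $\Sigma\supseteq\{\emptyset\}\cup\bigcup_{\xi<\kappa}F_\xi$ of size $\kappa$. We may work in ${}^\kappa\Sigma$ instead of ${}^\kappa\kappa$. For $t\subseteq S$, define $\hat t\in{}^\kappa\Sigma$ by
\[
\hat t(\xi)=
\begin{cases}
t\cap S_\xi&\text{if }\xi\in D(t),\\
\emptyset&\text{otherwise.}
\end{cases}
\]
Note that $\hat t\restriction(\eta+1)$ depends only on $t\cap S_\eta$. Call a sequence $s$ \emph{correct at $\eta$} if $s\restriction(\eta+1)=\hat t\restriction(\eta+1)$ for some $t\subseteq S$, and set
\[
T=\Set{s\in{}^{<\kappa}\Sigma}{s\text{ is correct at every $\eta$ with }s(\eta)\neq\emptyset}.
\]
This is a subtree, and every $\hat t$ belongs to $[T]$. If $D(t)$ is unbounded, then $t$ is the union of the values of $\hat t$. Thus $|[T]|>\kappa$ by (c).

For $x\in{}^\kappa\Sigma$, let $r(x)(\eta)=x(\eta)$ if $x$ is correct at $\eta$, and $r(x)(\eta)=\emptyset$ otherwise. The ordinals at which $x$ is correct form an initial segment of $\kappa$, so $r(x)\in[T]$. The map $r$ fixes $[T]$ pointwise, and it is continuous because $r(x)\restriction\alpha$ depends only on $x\restriction\alpha$. So $[T]$ is a retract, and it remains to count the nodes.

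\begin{claim*}
$|T(\alpha)|<\kappa$ for all $\alpha<\kappa$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Given $s\in T(\alpha)$, set
\[
E=\Set{\eta<\alpha}{s(\eta)\neq\emptyset},\qquad
\delta=\sup_{\eta\in E}(\eta+1),\qquad
t=\bigcup_{\eta\in E}s(\eta).
\]
For $\xi\leq\eta$ in $E$, correctness at $\eta$ gives $s(\xi)=s(\eta)\cap S_\xi$. Hence $t\cap S_\eta=s(\eta)\in F_\eta$ for all $\eta\in E$. It follows that $E\subseteq D(t)$ and that $t$ witnesses the correctness of $s$ at each $\eta\in E$. So $s$ agrees with $\hat t$ below $\delta$ and takes the value $\emptyset$ from $\delta$ on. In particular, the pair $\langle\delta,t\rangle$ determines $s$.

Let $G=\bigcup_{\xi\leq\alpha}F_\xi$. If $E$ has a countable cofinal subset (possibly finite or empty), then $t$ is a union of countably many members of $G$. Otherwise, $\delta$ is a limit point of $D(t)$ of uncountable cofinality, and (b) gives $t=t\cap S_\delta\in G$. Thus there are at most $\lambda^\omega$ possible pairs $\langle\delta,t\rangle$, where $\lambda=|G|+|\alpha|+\aleph_0$. By (a) and regularity, we have $\lambda<\kappa$ and hence $\lambda^\omega<\kappa$.
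\end{proof}

Therefore $T$ is $\kappa$-Kurepa.
\end{proof}

Let $\ZF^-$ denote $\ZF$ without the Power Set Axiom. We use the following basic facts about $\LL$ (see \cite[Chapter VI]{Ku}).
\begin{enumerate}
\item[(L1)] A transitive set model of $\ZF^-$ satisfies $\VV=\LL$ if and only if it has the form $\LL_\beta$. If $\theta$ is regular and uncountable, then $\LL_\theta\models\ZF^-$.
\item[(L2)] The theory $\ZF^-+\VV=\LL$ defines a well-order of the universe, and so has definable Skolem functions.
\item[(L3)] If $\VV=\LL$, then $\GCH$ holds and $\LL_\theta=\mathrm{H}(\theta)$ for all uncountable regular $\theta$.
\end{enumerate}

For $\xi\leq\kappa$, let $\Lang_\xi$ be the language of set theory with additional constants $\dot k$, $\dot p$ and $\dot c_\nu$ for $\nu<\xi$. Let $S_\xi$ be the set of $\Lang_\xi$-sentences, so that $S=S_\kappa$.

\begin{definition}\label{def:model}
Suppose that $\kappa=\mu^+$ and $\mu<\xi<\kappa$. A \emph{$\xi$-model} is an expansion $M$ of some $\langle\LL_\beta,\in\rangle$ with $\beta>\xi$ to the language $\Lang_\xi$ such that $\dot k^M=\xi$, $\dot c_\nu^M=\nu$ for all $\nu<\xi$, and
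\[
M\models\ZF^-+\text{``$\dot k$ is a cardinal''}.
\]
The interpretation of $\dot p$ is arbitrary. Let $F_\xi$ be the set of complete theories of $\xi$-models. For $\xi\leq\mu$, set $F_\xi=\emptyset$.
\end{definition}

\begin{lemma}\label{lem:theories}
If $\VV=\LL$ and $\kappa=\mu^+$ for an infinite cardinal $\mu$, then these families satisfy conditions \textup{(a)--(c)} of Lemma \ref{lem:tree}.
\end{lemma}

\begin{proof}
(a) Let $\mu<\xi<\kappa$. By (L3), some $\LL_\gamma$ with $\gamma<\kappa$ contains a surjection from $\mu$ onto $\xi$. Since $\xi$ is a cardinal in every $\xi$-model, such a model has universe $\LL_\beta$ with $\beta<\gamma$. It is determined by $\beta$ and the interpretation of $\dot p$, so $|F_\xi|\leq|\gamma\times\LL_\gamma|<\kappa$.

(b) Let $\delta<\kappa$ be a limit point of $D(t)$ of uncountable cofinality. For each $\xi\in D(t)\cap\delta$, fix a $\xi$-model $M_\xi$ with theory $t\cap S_\xi$. As the increasing union of these theories, $t\cap S_\delta$ is a complete $\Lang_\delta$-theory, and it has a model by compactness. By (L2), the elements of that model that are definable without parameters in $\Lang_\delta$ form an elementary submodel $M$. It suffices to show that $M$ is isomorphic to a $\delta$-model.

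Consider any sequence $\seq{a_n}{n<\omega}$ of elements of $M$, and choose formulas defining them. Since $\cof(\delta)>\omega$, all these formulas lie in $\Lang_\xi$ for a single $\xi\in D(t)\cap\delta$. They therefore define elements $b_n$ of $M_\xi$, and each tuple $\langle b_0,\ldots,b_n\rangle$ satisfies the same $\Lang_\xi$-formulas in $M_\xi$ as $\langle a_0,\ldots,a_n\rangle$ does in $M$. This has two consequences.
\begin{itemize}
\item The $b_n$ do not form an $\in$-descending sequence, so the $a_n$ do not form an $\in^M$-descending one. Thus $M$ is well-founded.
\item If $M\models a_0\in\dot k$, then $b_0$ is some $\nu<\xi$, and so $a_0=\dot c_\nu^M$. Thus every member of $\dot k^M$ is named by a constant $\dot c_\nu$.
\end{itemize}
By the first point and (L1), we may assume that $M$ expands some $\langle\LL_\beta,\in\rangle$. It satisfies ``$\dot k$ is a cardinal'' and ``$\dot c_\nu\in\dot c_{\nu'}\in\dot k$'' for all $\nu<\nu'<\delta$. By the second point, $\nu\mapsto\dot c_\nu^M$ is therefore an order isomorphism from $\delta$ onto the ordinal $\dot k^M$. Hence this map is the identity, $\dot k^M=\delta$, and $M$ is a $\delta$-model.

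(c) Let $p\subseteq\kappa$, so that $p\in\LL_{\kappa^+}$ by (L3). Let $t_p$ be the $\Lang_\kappa$-theory of $\LL_{\kappa^+}$ with $\dot k$, $\dot p$ and $\dot c_\nu$ interpreted as $\kappa$, $p$ and $\nu$. The map $p\mapsto t_p$ is injective, since $\nu\in p$ if and only if ``$\dot c_\nu\in\dot p$'' belongs to $t_p$. As $\kappa$ is regular and uncountable, there are unboundedly many $\xi\in(\mu,\kappa)$ of the form $X\cap\kappa$ with $\kappa,p\in X\prec\LL_{\kappa^+}$. The transitive collapse of such an $X$ sends $\kappa$ to $\xi$ and fixes all $\nu<\xi$. By (L1), it yields a $\xi$-model with theory $t_p\cap S_\xi$. So $D(t_p)$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
Assume (1). If $\kappa$ is a limit cardinal, then it is inaccessible by $\GCH$. In this case ${}^{<\kappa}2$ is $\kappa$-Kurepa, and changing all non-zero values to $1$ retracts ${}^\kappa\kappa$ onto ${}^\kappa2$. Otherwise, $\kappa=\mu^+$ with $\cof(\mu)>\omega$. Then $\mu^\omega=\mu$ by $\GCH$, and Lemmas \ref{lem:tree} and \ref{lem:theories} give (2).

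Clearly, (2) implies (3). Finally, suppose that $\kappa=\mu^+$ with $\cof(\mu)=\omega$. Then $\mu^\omega\geq\kappa$ by K\"onig's inequality and $\kappa^{<\kappa}=\kappa$ by $\GCH$, so (3) fails by Theorem \ref{thm:negative}.
\end{proof}

\section{Trees from relative constructibility}\label{sec:relative}

The proofs of Theorems \ref{thm:negative} and \ref{thm:L} are now complete. For Theorem \ref{thm:relative}, we use the standard relativizations of the above facts to a set $a$ of ordinals (see \cite[Chapter II]{De} and \cite[Chapter 13]{Je}). Statements (L1) and (L2) hold for the hierarchy $\LL_\beta[a]$ and for models containing $a$, with $a$ as a parameter. The substitute for (L3) is:
\begin{enumerate}
\item[(L4)] If $\xi$ is infinite, $a\subseteq\xi$ and $\theta=(\xi^+)^{\LL[a]}$, then all subsets of $\xi$ and of $\xi\times\xi$ in $\LL[a]$ belong to $\LL_\theta[a]$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:relative}]
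By assumption, $\kappa^+$ is the successor in $\LL$ of some $\LL$-cardinal $\tau\in[\kappa,\kappa^+)$. Let $A\subseteq\kappa$ code a well-order of $\kappa$ of type $\tau$. Then $(\kappa^+)^{\LL[A]}=\kappa^+$. For infinite $\xi<\kappa$, set $\theta_\xi=(\xi^+)^{\LL[A\cap\xi]}\leq\kappa$. Let $\rho<\kappa$ be an infinite ordinal with $\theta_\rho=\kappa$ if there is one, and let $\rho=\omega$ otherwise.

Add a constant $\dot a$ to the languages $\Lang_\xi$. For $\rho<\xi<\kappa$, define $\xi$-models and $F_\xi$ as in Definition \ref{def:model}, but with universe $\LL_\beta[A\cap\xi]$ and with $\dot a$ interpreted as $A\cap\xi$. Set $F_\xi=\emptyset$ for $\xi\leq\rho$. We check the conditions of Lemma \ref{lem:tree}.

(a) Let $\rho<\xi<\kappa$. If $\theta_\rho=\kappa$, then there is a surjection from $\rho$ onto $\xi$ in $\LL[A\cap\rho]\subseteq\LL[A\cap\xi]$. By (L4), it lies in $\LL_\gamma[A\cap\xi]$ for some $\gamma<\kappa$. All $\xi$-models then have height less than $\gamma$, and $|F_\xi|<\kappa$ as before. If $\theta_\rho<\kappa$, then $\theta_\xi<\kappa$ by the choice of $\rho$. Every $\xi$-model belongs to $\LL[A\cap\xi]$, so a fixed constructible bijection between $S_\xi$ and $\xi$ turns its theory into a subset of $\xi$ in $\LL[A\cap\xi]$. Now (L4) gives $|F_\xi|\leq|\theta_\xi|<\kappa$.

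(b) The argument for Lemma \ref{lem:theories}(b) produces a transitive model $M$ of $t\cap S_\delta$ with $\dot k^M=\delta$ and $\dot c_\nu^M=\nu$ for all $\nu<\delta$. This theory contains ``$\dot a\subseteq\dot k$'', and for $\nu<\delta$ it contains ``$\dot c_\nu\in\dot a$'' exactly when $\nu\in A$. Hence $\dot a^M=A\cap\delta$. Since $M\models\ZF^-+\VV=\LL[\dot a]$, its universe is some $\LL_\beta[A\cap\delta]$, and $M$ is a $\delta$-model.

(c) There are at least $\kappa^+$ sets $p\subseteq\kappa$ in $\LL[A]$, and they lie in $\LL_{\kappa^+}[A]$ by (L4). Define $t_p$ as before, using $\LL_{\kappa^+}[A]$ and interpreting $\dot a$ as $A$. These theories are distinct. If $\kappa,p,A\in X\prec\LL_{\kappa^+}[A]$ and $X\cap\kappa=\xi\in(\rho,\kappa)$, then the transitive collapse of $X$ sends $A$ to $A\cap\xi$ and yields a $\xi$-model with theory $t_p\cap S_\xi$. So $D(t_p)$ is unbounded.
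\end{proof}

\section{An open question}

Suppose that $\kappa=\kappa^{<\kappa}$ is uncountable and $\kappa^+$ is not inaccessible in $\LL$. By Theorems \ref{thm:negative} and \ref{thm:relative}, statements (2) and (3) of Theorem \ref{thm:L} are then both equivalent to the assertion that $\lambda^\omega<\kappa$ for all $\lambda<\kappa$. Our arguments do not decide whether they remain equivalent to each other without the assumption on $\kappa^+$.

\begin{question}
Let $\kappa=\kappa^{<\kappa}$ be uncountable. If the branch set of some $\kappa$-Kurepa subtree of ${}^{<\kappa}\kappa$ is a continuous image of ${}^\kappa\kappa$, must there be such a tree whose branch set is a retract of ${}^\kappa\kappa$?
\end{question}

\begin{thebibliography}{99}

\bibitem{De}
K.~J. Devlin, \emph{Constructibility}, Springer, Berlin, 1984.

\bibitem{HM}
Y.~Hayut and S.~M\"uller, \emph{Perfect subtree property for weakly compact cardinals}, arXiv:1910.05159.

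\bibitem{JeTrees}
T.~Jech, \emph{Trees}, J. Symbolic Logic \textbf{36} (1971), 1--14.

\bibitem{Je}
T.~Jech, \emph{Set theory}, third millennium edition, Springer, Berlin, 2003.

\bibitem{Ko}
B.~K\"onig, \emph{Local coherence}, Ann. Pure Appl. Logic \textbf{124} (2003), 107--139.

\bibitem{Ku}
K.~Kunen, \emph{Set theory: An introduction to independence proofs}, North-Holland, Amsterdam, 1980.

\bibitem{LHS}
C.~Lambie-Hanson and \v{S}.~Stejskalov\'a, \emph{Kurepa trees, continuous images, and perfect set properties}, arXiv:2411.19839.

\bibitem{LS15}
P.~L\"ucke and P.~Schlicht, \emph{Continuous images of closed sets in generalized Baire spaces}, Israel J. Math. \textbf{209} (2015), 421--461; arXiv:2302.01006.

\bibitem{LS}
P.~L\"ucke and P.~Schlicht, \emph{Descriptive properties of higher Kurepa trees}, arXiv:2010.11597.

\bibitem{PS}
M.~Po\'or and S.~Shelah, \emph{Characterizing the spectra of cardinalities of branches of Kurepa trees}, arXiv:2003.01272.

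\end{thebibliography}

\end{document}
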